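\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}

\begin{document}

\title[Wild ramification and the genus]{Wild ramification and the genus of division algebras over discrete valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
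We compute the genus of every division algebra of prime degree over a complete discrete valued field in terms of residue data, with no assumption on the ramification or the characteristic. We use this to extend Srimathy's bound on the genus of a tame quaternion algebra to wild algebras, and to algebras of higher degree that are locally products of quaternions. Wild algebras carry a new obstruction, which we determine exactly and show to vanish for quaternions when the residue field is finitely generated. As an application, quaternion algebras have trivial genus over all higher local fields and all function fields of curves over them. We also show that the bound is attained, that the new obstruction does occur, and that the bound fails for algebras of exponent $2$ and degree $8$. This gives a negative answer to a question of Srimathy.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

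Let $D$ be a central division algebra over a field $K$. Its \emph{genus} $gen^s([D])$ consists of the classes of the division algebras that have the same separable maximal subfields as $D$. The genus is finite over finitely generated fields \cite{CRR20}, but over large fields it can be nontrivial and even infinite already for quaternions \cite[\S2]{GS}, \cite{Mey}. Most upper bounds come from ramification at discrete valuations, following \cite{RR} and \cite{CRR13}. See \cite{KMRRS} for the behaviour under completion, and \cite{Tik} for recent results over formally real fields.

Given a set $V$ of discrete valuations of $K$, put
\[
\Sha^{Br}(K,V)=\ker\Big(Br(K)\to\prod_{v\in V}Br(K_v)\Big).
\]
Suppose that $char~K\ne2$, that quaternion algebras over the residue fields have trivial genus, and that $Q$ is a quaternion division algebra which is tame at every $v\in V$. Srimathy \cite[Theorem 7.3]{Sri} proved that then
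\begin{equation}\label{eq:bound}
gen^s([Q])\subseteq[Q]+{}_2\Sha^{Br}(K,V).
\end{equation}
Wild algebras are left open in \cite{Sri}, so the applications there to higher local fields, and to curves over them, exclude residue characteristic $2$. The earlier result of \cite{CDL} on Laurent series in characteristic $2$ concerns perfect residue fields, where every algebra is tame. An extension of (\ref{eq:bound}) to all algebras of exponent $2$ would follow from a positive answer to \cite[Question 6.18]{Sri}.

In this paper we determine how far (\ref{eq:bound}) extends. The main step, in \S\ref{sec:local}, is the computation of the genus of a wild division algebra of prime degree $p$ over a complete field. The graded ring of such an algebra is commutative. We show that the separable maximal subfields determine this ring together with the leading term of the reduced trace. These data in turn determine the Brauer class up to a multiple and an inertial class. The inertial classes that occur are those split by every degree $p$ subfield of a purely inseparable residue extension of degree $p^2$. They have no counterpart in the tame theory.

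In \S\ref{sec:global} we deduce (\ref{eq:bound}) in all characteristics, under hypotheses that are necessary as well as sufficient when $K$ is complete. In particular, tameness can simply be deleted from Srimathy's theorem when the residue fields are finitely generated, or higher local, or function fields of curves over higher local fields. We then treat products of quaternion algebras, and hence all algebras of exponent $2$ and degree $4$. In \S\ref{sec:sharp} we show that the result is best possible in three respects. Equality can hold in (\ref{eq:bound}) with ${}_2\Sha^{Br}(K,V)$ of any order $2^r$, even over the function field of an elliptic curve. Tameness cannot be deleted for arbitrary residue fields. Finally, the statement is false in degree $8$.

\section{Notation}

For $\alpha\in Br(K)$, the set $gen^s(\alpha)$ is the genus of the underlying division algebra. The subset obtained by comparing all maximal subfields, separable or not, is $gen(\alpha)$. Either set is \emph{trivial} if it equals $\{\alpha\}$. We write $\alpha_L$ for restriction to $L$, $Br(L/K)$ for the kernel of restriction, and ${}_nG$ for the $n$-torsion of a group $G$. For a discrete valuation $v$ we put $D_v=D\otimes_KK_v$. A bar denotes a residue field or algebra, and $e_D$ is the ramification index.

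Let $char~F=p$. We call an extension $M/F$ a \emph{$p$-plane} if $M^p\subseteq F$ and $[M:F]=p^2$, and we set
\[
\cB(M/F)=\bigcap_{z\in M\setminus F}Br(F(z)/F).
\]
A field $F$ has \emph{property $(B_p)$} if $char~F\neq p$, or if $\cB(M/F)=0$ for every $p$-plane $M/F$.

\section{Main Results}

Let $k$ be a complete discrete valued field and let $D$ be a division algebra of prime degree $p$ over $k$ which is not inertial. Then either $e_D=p$, or $e_D=1$ and $\ov D/\ov k$ is a $p$-plane (\S\ref{sec:cdvf} and Lemma \ref{lem:gr}). Viewing $Br(\ov k)$ as the group of inertial classes in $Br(k)$, we put
\begin{equation}\label{eq:Lambda}
\Lambda(D)=\begin{cases}0&\text{if }e_D=p,\\ \cB(\ov D/\ov k)&\text{if }e_D=1.\end{cases}
\end{equation}

\begin{thm}[Genus in prime degree, \S\ref{sec:local}]\label{thm:local}
Let $D$ be any central division algebra of prime degree $p$ over $k$.
\begin{enumerate}
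\item If $D$ is inertial, then $[D']\mapsto[\ov{D'}]$ is a bijection $gen^s([D])\to gen([\ov D])$.
\item Otherwise, the classes split by every separable maximal subfield of $D$ form the group $\langle[D]\rangle\oplus\Lambda(D)$, and
\[
gen^s([D])=\{\,i[D]+\gamma\mid 1\le i\le p-1,\ \gamma\in\Lambda(D)\,\}.
\]
\end{enumerate}
\end{thm}

For tame $D$ this is essentially \cite[Theorem 6.6]{Sri}. Now let $K$ be a field of any characteristic with a set $V$ of discrete valuations.

\begin{thm}[Quaternion algebras, \S\ref{sec:global}]\label{thm:main}
Let $Q$ be a quaternion division algebra over $K$. At each $v\in V$ where $Q_v$ is a division algebra of ramification index $1$, assume that
\begin{enumerate}
\item[(a)] $gen([\ov{Q_v}])$ is trivial, if $Q_v$ is inertial;
\item[(b)] $\cB(\ov{Q_v}/\ov{K_v})=0$, if $Q_v$ is wild.
\end{enumerate}
Then $gen^s([Q])\subseteq[Q]+{}_2\Sha^{Br}(K,V)$. If $V=\{v\}$ and $K=K_v$, these assumptions are also necessary for the inclusion.
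\end{thm}

Assumption (b) holds whenever $\ov{K_v}$ has property $(B_2)$, and this covers the usual residue fields.

\begin{prop}[\S\ref{sec:B} and Appendix \ref{app}]\label{prop:B}
A field $F$ of characteristic $p$ has property $(B_p)$ in each of the following cases.
\begin{enumerate}
\item $[F:F^p]\le p$.
\item $F$ has a set $V$ of discrete valuations with ${}_p\Sha^{Br}(F,V)=0$, such that every $F_v/F$ is separable and every $\ov{F_v}$ has property $(B_p)$.
\item $p=2$ and $F$ is finitely generated.
\end{enumerate}
\end{prop}

\begin{thm}[Higher degree, \S\ref{sec:global}]\label{thm:products}
Assume that for every $v\in V$, every finite extension of $\ov{K_v}$ has property $(B_2)$ and its quaternion algebras have trivial genus. Let $D$ be a division algebra of degree $n$ over $K$ such that the division algebra underlying each $D_v$ is a (possibly empty) tensor product of quaternion algebras. Then
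\[
gen^s([D])\subseteq[D]+{}_n\Sha^{Br}(K,V).
\]
This applies to every $D$ of exponent $2$ and degree at most $4$.
\end{thm}

\begin{cor}[\S\ref{sec:global}]\label{cor:fields}
Let $K$ be a higher local field, or a function field in one variable over a higher local field, with no restriction on the characteristics. Then every division algebra over $K$ that is a tensor product of quaternion algebras has trivial genus. If $K$ is the function field of a curve over a finite extension of $\mathbb Q_p$, where $p=2$ is allowed, then every class in ${}_2Br(K)$ has trivial genus.
\end{cor}

\begin{thm}[Sharpness, \S\ref{sec:sharp}]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item Let $C$ be a smooth projective curve over an algebraically closed field $k_0$ of characteristic $0$ whose Jacobian has endomorphism ring $\Z$, and let $r\geq0$. There are an extension $k/k_0$, all of whose finite extensions have trivial Brauer group, and a quaternion division algebra $Q$ over $K=k(C)$ such that
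\[
gen^s([Q])=[Q]+{}_2\Sha^{Br}(K,V),\qquad |{}_2\Sha^{Br}(K,V)|=2^r,
\]
where $V$ is the set of closed points of $C_k$.
\item There is a complete discrete valued field $k$ of characteristic $0$ such that all quaternion algebras over $\ov k$ have trivial genus, while some wild quaternion algebra over $k$ has a genus of size $2$.
\item Let $8\le d\le\infty$. There is a complete discrete valued field $k$ with $char~\ov k=0$ such that division algebras of exponent $2$ and degree at most $d$ have trivial genus over all finite extensions of $\ov k$, while some such algebra over $k$ has nontrivial genus.
\end{enumerate}
\end{thm}

By \cite[Remark 6.19]{Sri}, part (3) with $d=\infty$ answers \cite[Question 6.18]{Sri} in the negative. We do not obtain a formula for the genus in general composite degree.

\section{Preliminaries}

\subsection{Division algebras over complete discrete valued fields}\label{sec:cdvf}
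We refer to \cite{JW} and \cite{Wad} for the following facts. Let $A$ be a finite dimensional division algebra over $k$, not necessarily central. The valuation $v$ extends uniquely to $A$. The associated graded ring $\gr A$ is a graded division ring, and
\[
[A:k]=[\gr A:\gr k]=e_A\,[\ov A:\ov k].
\]
We write $\tilde x\in\gr A$ for the leading term of $x\in A^*$. Any dense subset of $A$ contains elements with any prescribed leading term. If $A$ is central, the elements that generate separable maximal subfields form a dense subset.

A class in $Br(k)$ is \emph{tame} if it is split by an unramified extension, and \emph{wild} otherwise. Fix a uniformizer $\pi$. Every tame class is uniquely of the form
\[
\iota+(\chi,\pi),\qquad \iota\in Br(\ov k),\quad \chi\in H^1(\ov k,\mathbb Q/\Z),
\]
and it is \emph{inertial} if $\chi=0$. Its ramification index is the order of $\chi$, and its division algebra contains the unramified extension defined by $\chi$. Restriction to a finite extension $L$ replaces $\chi$ by $e_L\chi_{\ov L}$. An inertial class $\iota$ is split by $L$ if and only if $\iota_{\ov L}=0$.

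\subsection{Two properties of the genus}
Both parts of the next lemma are known; see \cite[Corollary 2.4]{RR} and \cite[\S2]{CRR13}.

\begin{lemma}\label{lem:res}
Let $D$ be a division algebra over $K$ and let $[D']\in gen^s([D])$.
\begin{enumerate}
\item For every discrete valuation $v$ we have $[D'_v]\in gen^s([D_v])$.
\item For every separable subfield $L\subseteq D$ we have $[D']_L\in gen^s([D]_L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $D_v=M_l(\Delta)$ and let $P$ be a separable maximal subfield of $\Delta$. By density and Krasner's lemma, $P^l\simeq L\otimes_KK_v$ for a separable maximal subfield $L$ of $D$. Hence $P$ splits $D'_v$. By symmetry the two indices agree, and the claim follows.

(2) The field $L$ lies in a separable maximal subfield of $D$, so it embeds in $D'$. Both restricted classes therefore have index $\deg D/[L:K]$. A separable extension of $L$ of this degree splits $D$ if and only if it splits $D'$.
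\end{proof}

\subsection{Towers of function fields}\label{sec:tower}
The examples in \S\ref{sec:sharp} use the tower construction that underlies \cite[\S2]{GS} and \cite{Mey}. One fixes a class of \emph{admissible} extensions of a field, closed under unions of chains. Over each admissible field one has a set of \emph{tasks}. Each task asks that some object of finite presentation acquire a property that persists under field extension. Suppose that every task can be carried out by an admissible extension of any admissible field over which it is defined. Well-order the tasks, carry them out in turn, and repeat this countably often. The union is an admissible field over which every task is done.

We also need three standard facts about a field $l$.
\begin{enumerate}
\item[(F1)] If $X$ is a Severi--Brauer variety with class $\alpha$, then $Br(l(X)/l)=\langle\alpha\rangle$ \cite{Ami}.
\item[(F2)] Let $X$ be smooth and geometrically integral, with only constant units over $l^{sep}$. If every Galois invariant class in $\Pic X_{l^{sep}}$ comes from $\Pic X$, then $Br(l(X)/l)=0$. This follows from the Hochschild--Serre spectral sequence.
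\item[(F3)] Let $T$ be a torsor under an abelian variety $A$, and let $A'$ be another abelian variety. The kernel of $H^1(l,A')\to H^1(l(T),A')$ is $\{\varphi_*[T]\mid\varphi\in\Hom_l(A,A')\}$. Indeed, a rational map from $T$ to an $A'$-torsor is a morphism, equivariant for some $\varphi$.
\end{enumerate}

\section{Genus over complete discrete valued fields}\label{sec:local}

Throughout this section $k$ is a complete discrete valued field and $p$ is a prime.

\subsection{The leading term of the trace}

\begin{lemma}\label{lem:gr}
Let $D$ be a wild division algebra of degree $p$ over $k$. Then $char~\ov k=p$, the ring $\gr D$ is commutative, and $(\gr D)^p\subseteq\gr k$. Either $e_D=p$, or $e_D=1$ and $\ov D/\ov k$ is a $p$-plane.
\end{lemma}
\begin{proof}
Since $D$ has no unramified maximal subfield, no element of $\ov D\setminus\ov k$ is separable over $\ov k$. By the Noether--Jacobson theorem, $\ov D$ is a field, purely inseparable over $\ov k$. Conjugation by a uniformizer of $D$ is thus trivial on $\ov D$, so $\gr D$ is commutative. As $e_D$ divides $p$, the degree $[\ov D:\ov k]$ is $p$ or $p^2$, and so $char~\ov k=p$. Every $x\in D^*$ lies in a subfield of degree $p$ that is totally ramified or has a purely inseparable residue extension of degree $p$. In both cases $\tilde x^p\in\gr k$.
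\end{proof}

We may therefore regard $\gr D$ as a subring of $(\gr k)^{1/p}$, in a unique way. If $L$ is a subfield of two such algebras, the two resulting embeddings of $\gr L$ agree.

Let $A$ be a central division algebra or a finite separable field extension of $k$, and let $\Tr$ be its reduced trace or its trace, respectively. Put
\[
\delta(A)=\min_{x\in A^*}\big(v(\Tr x)-v(x)\big).
\]
Invariants of this kind are classical in the study of wild algebras; see \cite{Sal80}, \cite{Tig} and, for the related Swan conductor, \cite{Kat}. If the $\tilde x_i$ form a basis of $\gr A$ over $\gr k$, then $v(\sum c_ix_i)=\min v(c_ix_i)$ for $c_i\in k$. Hence the minimum defining $\delta(A)$ is attained at some $x_i$.

For $\epsilon\le\delta(A)$, the trace induces a $\gr k$-linear map $\gr A\to\gr k$ of degree $\epsilon$, which is nonzero exactly when $\epsilon=\delta(A)$. We denote this nonzero map by $\tau_A$.

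\begin{lemma}\label{lem:trace}
Let $D$ and $A$ be wild division algebras of degree $p$ such that every separable maximal subfield of $D$ embeds in $A$. Then $\gr A=\gr D$, $\delta(A)=\delta(D)$ and $\tau_A=\tau_D$.
\end{lemma}
\begin{proof}
Every nonzero homogeneous element of $\gr D$ is $\tilde x$ for some $x$ generating a separable maximal subfield. The image $x'$ of $x$ in $A$ satisfies $\tilde x'=\tilde x$ and $\Tr x'=\Tr x$. Thus $\gr D\subseteq\gr A$, with equality by dimension. It also follows that the two traces induce the same map of degree $\min(\delta(A),\delta(D))$. This map is nonzero, which gives the other two assertions.
\end{proof}

\subsection{Classes split by all maximal subfields}
We begin with tame classes. The next lemma is also needed for a $p$-plane $A/k$. In that case too, either $e_A=p$ or $\ov A/\ov k$ is a $p$-plane, and we define $\Lambda(A)$ by (\ref{eq:Lambda}).

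\begin{lemma}\label{lem:tame}
Let $A$ be a wild division algebra of degree $p$ or a $p$-plane over $k$. Let $Z\subseteq A\setminus k$ be dense in $A$. A tame class is split by $k(z)$ for all $z\in Z$ if and only if it lies in $\Lambda(A)$.
\end{lemma}
\begin{proof}
Suppose that $\iota+(\chi,\pi)$ is split by all these fields. Choose a unit $z\in Z$ with $\bar z\notin\ov k$. Then $k(z)$ has ramification index $1$ and a purely inseparable residue extension, so $\chi=0$. It remains to see which inertial classes are split by all the $k(z)$. If $e_A=p$, some $k(z)$ is totally ramified, and it splits no nonzero inertial class. If $e_A=1$, the residue fields of the $k(z)$ are exactly the subfields of $\ov A$ of degree $p$ over $\ov k$.
\end{proof}

\begin{prop}\label{prop:wild}
Let $D$ be a wild division algebra of degree $p$, and let $G$ be the group of classes split by every separable maximal subfield of $D$. Then $G=\langle[D]\rangle\oplus\Lambda(D)$.
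\end{prop}
\begin{proof}
By Lemma \ref{lem:tame}, the tame classes in $G$ form $\Lambda(D)$. Given a wild class $[D_1]\in G$, we must find $i$ such that $[D_1]-i[D]$ is tame.

Choose $x\in D$ generating a separable maximal subfield $L$, with $\tau_D(\tilde x)\ne0$. Then $\delta(L)=\delta(D)$. By Lemma \ref{lem:trace}, every wild division algebra $A$ with $[A]\in G$ has degree $p$, contains $L$, and satisfies
\begin{equation}\label{eq:same}
\gr A=\gr D,\qquad \tau_A=\tau_D,\qquad\delta(A)=\delta(L).
\end{equation}

Let $k'$ be the fixed field of a Sylow $p$-subgroup in the Galois closure of $L/k$, and let a prime denote extension of scalars to $k'$. Then $[k':k]$ is prime to $p$, each $A'$ is a division algebra, and $L'/k'$ is cyclic, say with generator $\sigma$. The subring of $\gr A'$ generated by $\gr A$ and $\gr k'$ has degree over $\gr k$ divisible by both $p^2$ and $[k':k]$. Hence $\gr A'=\gr A\otimes_{\gr k}\gr k'$, and likewise for $L'$. Computing on a homogeneous basis, we see that $\delta$ is unchanged and that $\tau$ extends linearly. So (\ref{eq:same}) holds for $A'$, $D'$ and $L'$.

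\emph{Step 1. In any presentation $A'=(L',\sigma,b)=\bigoplus_{j=0}^{p-1}L'y^j$ with $y^p=b$, we have $\tilde y\notin\gr L'$.} Otherwise we may multiply $y$ by an element of $L'^*$ and assume that $v(y-1)>0$. The trace vanishes on $L'y^j$ for $0<j<p$. Thus for $u\in L'$,
\[
\Tr\big(u(y-1)^{p-1}\big)=\pm\Tr u.
\]
This gives $\delta(A')\le\delta(L')-(p-1)v(y-1)<\delta(L')$, contrary to (\ref{eq:same}).

\emph{Step 2. Comparison of two presentations.} By Step 1, $\gr A'=\bigoplus_j\gr L'\cdot\tilde y^j$. The map $\tau_{A'}$ is nonzero on the summand with $j=0$ and vanishes on the others. Therefore
\begin{equation}\label{eq:H}
\bigoplus_{j=1}^{p-1}\gr L'\cdot\tilde y^j=\{h\in\gr D'\mid\tau_{D'}(h\cdot\gr L')=0\},
\end{equation}
and the right side does not depend on $A$.

Write $D'=(L',\sigma,b)$ and $D_1'=(L',\sigma,b_1)$, with generators $y$ and $y_1$. Let $\mathcal F\subset\mathcal E$ be the fraction fields of $\gr L'\subset\gr D'$. The extension $\mathcal E=\mathcal F(\tilde y)=\mathcal F(\tilde y_1)$ is purely inseparable of degree $p$. Let $\partial$ and $\partial_1$ be the $\mathcal F$-derivations of $\mathcal E$ with $\partial\tilde y=\tilde y$ and $\partial_1\tilde y_1=\tilde y_1$. Then $\partial=c\,\partial_1$ for some $c\in\mathcal E^*$.

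By (\ref{eq:H}), the two derivations have the same image $H$, so $cH=H$. The elements $c'\in\mathcal E$ with $c'H\subseteq H$ form an intermediate field. It is not $\mathcal E$, since $0\neq H\ne\mathcal E$. Hence $c\in\mathcal F$, and $\tilde y_1$ is an eigenvector of the $\mathcal F$-linear map $\partial$. The eigenspaces of $\partial$ are the lines $\mathcal F\tilde y^i$. Thus $\tilde y_1=\lambda\tilde y^i$ for some $i$ and some $\lambda\in\mathcal F\cap\gr D'=\gr L'$.

\emph{Step 3. Conclusion.} The class $[D_1]-i[D]$ lies in $G$. Over $k'$ it is represented by $(L',\sigma,b_1b^{-i})$, and the leading term of $b_1b^{-i}$ is $\lambda^p$. If this class were wild, the generator in this presentation would have leading term $\lambda\in\gr L'$, contradicting Step 1. So it is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(1) Let $[D']\in gen^s([D])$. Then $D'$ is split by an unramified maximal subfield of $D$, so it is tame. All its separable maximal subfields have ramification index $1$, so $e_{D'}=1$ by density. Hence $D'$ is inertial. An extension $L/k$ splits an inertial algebra if and only if $\ov L$ splits its residue algebra. Every extension of $\ov k$ of degree $p$, separable or not, is the residue field of a separable extension of $k$ of degree $p$. This gives the bijection.

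(2) Suppose first that $D$ is tame, with character $\chi\ne0$. We argue as in \cite[Proposition 6.3]{Sri}. The algebra $D$ contains the unramified field $E$ defined by $\chi$, and by density a separable totally ramified maximal subfield $T$. A class split by $E$ differs from a multiple of $[D]$ by an inertial class. If it is also split by $T$, this inertial class is zero. Both assertions follow.

Now let $D$ be wild. The first assertion is Proposition \ref{prop:wild}. By (1), no element of $\Lambda(D)$ lies in $gen^s([D])$. Conversely, let $[A]=i[D]+\gamma$ with $p\nmid i$ and $\gamma\in\Lambda(D)$. Then $A$ is wild of degree $p$ and contains every separable maximal subfield of $D$. Lemma \ref{lem:trace} gives $\Lambda(A)=\Lambda(D)$. Hence $[D]\in\langle[A]\rangle\oplus\Lambda(A)$, and every separable maximal subfield of $A$ splits $D$.
\end{proof}

\subsection{Vanishing of the obstruction}\label{sec:B}

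\begin{proof}[Proof of Proposition \ref{prop:B}]
In case (1) there are no $p$-planes. Case (3) is proved in Appendix \ref{app}.

In case (2), let $\gamma\in\cB(M/F)$ and $v\in V$. By separability, $M_v=M\otimes_FF_v$ is a $p$-plane over $F_v$. The set $Z=M\setminus F$ is dense in it, and $F_v(z)$ splits $\gamma$ for each $z\in Z$. Suppose that $\gamma_{F_v}$ is the class of a wild division algebra $A$. Then $A$ has degree $p$, and each $z\in Z$ has an image in $A$ with leading term $\tilde z$ and reduced trace $0$. It follows that $\gr A=\gr M_v$ and $\tau_A=0$, which is absurd. So $\gamma_{F_v}$ is tame, and by Lemma \ref{lem:tame} it lies in $\Lambda(M_v)=0$. Thus $\gamma\in{}_p\Sha^{Br}(F,V)=0$.
\end{proof}

\section{The genus of quaternion algebras and their products}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:local} with $p=2$, the assumptions at $v$ are equivalent to the triviality of $gen^s([Q_v])$. This proves the last assertion. If $[Q']\in gen^s([Q])$, Lemma \ref{lem:res}(1) now gives $[Q'_v]=[Q_v]$ for every $v\in V$.
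\end{proof}

\begin{lemma}\label{lem:prod}
Let $F$ be a field such that quaternion algebras over all finite separable extensions of $F$ have trivial genus. Then every division algebra $D=Q_1\otimes\cdots\otimes Q_r$ over $F$, with $Q_i$ quaternion algebras, has trivial genus.
\end{lemma}
\begin{proof}
We use induction on $r$, for all such $F$ at once. Let $r\geq2$, let $[D']\in gen^s([D])$, and put $\gamma=[D']-[D]$. Let $L$ be a separable maximal subfield of $Q_1$. Its centralizer in $D$ is $(Q_2\otimes\cdots\otimes Q_r)_L$, so Lemma \ref{lem:res}(2) and induction give $\gamma_L=0$. Hence $[Q_1]+\gamma$ is the class of a quaternion algebra $Q_1'$ that is split by every such $L$.

Comparing degrees, we get $D'\simeq Q_1'\otimes Q_2\otimes\cdots\otimes Q_r$, so $Q_1'$ is a division algebra. We may now exchange $D$ and $D'$, and find that every separable maximal subfield of $Q'_1$ splits $\gamma$, hence $Q_1$. Thus $[Q_1']\in gen^s([Q_1])$, and $\gamma=0$.
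\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
By Theorem \ref{thm:local}, quaternion algebras over all finite extensions of $K_v$ have trivial genus. So $gen^s([D_v])$ is trivial by Lemma \ref{lem:prod}, and Lemma \ref{lem:res}(1) gives the inclusion. The last assertion is Albert's theorem that an algebra of degree $4$ and exponent $2$ is a product of two quaternion algebras \cite[Theorem 16.1]{KMRT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
Call a field \emph{good} if it has property $(B_2)$ and its quaternion algebras have trivial genus. By Theorem \ref{thm:main} and Proposition \ref{prop:B}(2), $K$ is good if it has a set $V$ with $\Sha^{Br}(K,V)=0$, separable completions and good residue fields. Finite fields are good, so all higher local fields are good.

Let $K$ be a function field in one variable over a $d$-dimensional local field $F$. We use induction on $d$. If $d=0$, then $K$ is a global field. It is good by Proposition \ref{prop:B}(1), the Albert--Brauer--Hasse--Noether theorem and weak approximation.

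If $d>0$, choose a regular proper model $\mathcal X$ over the valuation ring of $F$ whose reduced special fibre $X_0$ has strict normal crossings. Let $V$ be its set of codimension one points. The completions are separable because $\mathcal X$ is excellent. The residue fields are higher local fields or function fields in one variable over $\ov F$, so they are good.

We recall why $\Sha^{Br}(K,V)=0$ in all characteristics (compare \cite[\S4]{CTPS}). A class in this group lies in $Br(\mathcal X)$ by purity. It vanishes at the generic point of each component of $X_0$, hence on each component, since these are regular. Twisted line bundles on the components can be glued at the crossing points, so the class vanishes on $X_0$. Finally, $Br(\mathcal X)\to Br(X_0)$ is injective by \cite[Th\'eor\`eme 3.1]{Gro}, as nilpotents do not affect the Brauer group of a curve. So $K$ is good.

Both classes of fields are closed under finite extensions, so Lemma \ref{lem:prod} applies. Over the function field of a $p$-adic curve, a class of exponent $2$ has index at most $4$, by \cite{Sal97} for odd $p$ and \cite{PS} for $p=2$. The last assertion follows from Albert's theorem.
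\end{proof}

\section{Sharpness}\label{sec:sharp}

We prove the three parts of Theorem \ref{thm:sharp} in turn.

\subsection{The bound is attained}
Let $J$ be the Jacobian of $C$ and fix distinct points $P_0,P_1\in C(k_0)$. Put $k_1=k_0(C)(a,a',c_1,\dots,c_r)$ with independent variables, and let $P\in C(k_1)$ be the generic point. Abelian varieties gain no points in purely transcendental extensions, so
\begin{equation}\label{eq:MW}
J(k_1(\sqrt a))=J(k_1)=J(k_0(C))=J(k_0)\oplus\Z\,[P-P_0].
\end{equation}
Fix an embedding $\Z/2\to J$, and let $G\subseteq H^1(k_1,J)$ be the image of the group generated by the square classes of the $c_i$. By (\ref{eq:MW}), the Kummer classes of points of $J(k_1)$ are unramified at each $c_i=0$. Hence $G\simeq(\Z/2)^r$.

Let $N$ be the fibre of the norm map $R_{k_1(\sqrt a)/k_1}J\to J$ over $[P-P_0]$. It is a torsor under the quadratic twist $J^a$, and $N(k_1)=\emptyset$ by (\ref{eq:MW}). Call a regular extension $l/k_1$ \emph{admissible} if $G$ injects into $H^1(l,J)$ and $N(l)=\emptyset$. Since $a$ is not a square in $l$, we have $\Hom_l(J,J^a)=0$.

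Call a double cover $\rho:Y\to C_l$ of smooth projective curves \emph{marked} if $Y$ is geometrically connected and each of the fibres over $P$ and $P_0$ is either ramified or isomorphic to $\Spec l(\sqrt a)$. There are three kinds of tasks.

\emph{(i) Split a given Brauer class over a finite extension of $l$.} Pass to the function field of the Weil restriction of a Severi--Brauer variety. This variety is geometrically rational, so every rational map from it to a torsor under an abelian variety is constant. The extension is therefore admissible.

\emph{(ii) Make a given $\xi\in{}_2H^1(l,J)$ lie in $G$.} If $\xi\notin G$, pass to the function field of its torsor. By (F3), the kernel on $H^1(l,J)$ is $\{0,\xi\}$, and the kernel on $H^1(l,J^a)$ is zero. So the extension is admissible.

\emph{(iii) Given a marked cover and $\xi\in G$, kill $\rho^*\xi\in H^1(l,J_Y)$.} Pass to the function field of the torsor $\rho^*\xi$. By (F3) nothing dies in $H^1(l,J^a)$, because every homomorphism $J_Y\to J^a$ vanishes on $\rho^*J$. Next let $\varphi\in\Hom_l(J_Y,J)$, so that $\varphi\rho^*$ is an integer $m$. As $Y$ is marked, $\rho^*[P-P_0]$ is the norm of a point of $J_Y(l(\sqrt a))$. Applying $\varphi$, we see that $m[P-P_0]$ is a norm. But $2[P-P_0]$ is a norm and $[P-P_0]$ is not, so $m$ is even. Hence $\varphi_*\rho^*\xi=0$, and nothing dies in $H^1(l,J)$ either.

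Let $k$ be the field given by \S\ref{sec:tower}, and put $K=k(C)$. By (i), all residue fields of $C_k$ have trivial Brauer group. Since $C$ has a rational point,
\[
\Sha^{Br}(K,V)=Br(C_k)=H^1(k,J),
\]
and the $2$-torsion of this group is $G$ by (ii). For a marked cover $Y$, the group $Br(Y)$ injects into $H^1(k,\Pic Y_{k^{sep}})$ because $Br(k)=0$. So $k(Y)$ splits $G$ by (iii).

Choose $f\in K$ with simple zeros at $P,P_0,P_1$, and $g\in K$ with $g(P)=g(P_0)=a$ and $g(P_1)=a'$. Put $Q=(f,g)$. Every class in $[Q]+G$ has residues $a,a,a'$ at these three points. If a quadratic extension of $K$ splits such a class, then at each of the three points it is ramified or its residue field splits the residue. It is not a constant extension, since $aa'\notin k^{*2}$. So it comes from a marked cover, and it splits $G$.

The classes in $[Q]+G$ are therefore nonzero and have the same quadratic splitting fields. Thus $[Q]+G\subseteq gen^s([Q])$, and Theorem \ref{thm:main} gives equality. \qed

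\subsection{The wild obstruction occurs}
Let $\gamma$ be the class of the quaternion division algebra $[c,a)$ over $l_0=\mathbb F_2(a,b,c)$. Call a regular extension $l/l_0$ \emph{admissible} if $\gamma_l\ne0$. There are two kinds of tasks.

\emph{(i) Make a given class in ${}_2Br(l)$ lie in $\{0,\gamma\}$.} This can be done by (F1).

\emph{(ii) Given $t\in l\setminus l^2$, make $\gamma$ split after adjoining $\sqrt t$.} Let $X$ be the smooth locus of the projective quadric
\[
z^2+a(u^2+uw+cw^2)=ty^2.
\]
Geometrically this quadric is a cone over a smooth conic, so $l(X)/l$ is regular. The left side is the square of a general element of trace zero in $[c,a)$, so $l(X)(\sqrt t)$ splits $\gamma$. Over $l^{sep}$ the equation becomes $u'w'=z^2+ty^2$. The hyperplane section $u'=0$ is integral because $t$ is not a square in $l^{sep}$, and its complement is an affine plane. So the units on $X_{l^{sep}}$ are constant, and its Picard group is generated by the hyperplane class. By (F2), $l(X)$ is admissible.

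We obtain a regular extension $\kappa/l_0$ with ${}_2Br(\kappa)=\{0,\gamma\}\neq0$, such that every inseparable quadratic extension splits $\gamma$. There is only one quaternion division algebra over $\kappa$, so its genus is trivial. By regularity $M=\kappa(\sqrt a,\sqrt b)$ is a $2$-plane, and $\cB(M/\kappa)=\{0,\gamma\}$.

Let $k$ be the fraction field of a Cohen ring of $\kappa$, and let $Q=(\hat a,\hat b)$ for lifts $\hat a,\hat b$ of $a,b$. The norm form of $Q$ reduces to the anisotropic form $\langle1,a,b,ab\rangle$. So $Q$ is a division algebra with $\ov Q=M$, and it is wild. By Theorem \ref{thm:local}, $gen^s([Q])=\{[Q],[Q]+\gamma\}$. \qed

\subsection{Failure in degree eight}
By \cite{ART}, there is a division algebra of degree $8$ and exponent $2$ over a field $F_0$ of characteristic $0$ that is not a product of quaternion algebras. By \cite{Row}, it has a maximal subfield $M=F_0(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$. For an extension $l/F_0$, let $Dec(l)$ be the group of classes $\sum_i(a_i,u_i)$ with $u_i\in l^*$. The class $\iota$ of this algebra does not lie in $Dec(F_0)$.

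\begin{lemma}\label{lem:base}
There are a regular extension $k_0/F_0$ and a nonzero class $\gamma\in Dec(k_0)$ such that
\begin{enumerate}
\item $\gamma$ is split by all seven quadratic subextensions of $Mk_0/k_0$;
\item $\iota\notin Dec(k_0)$;
\item division algebras of exponent $2$ over finite extensions of $k_0$ have trivial genus.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma=(a_1,u)$ over $F_0(u)$. For each of the seven nontrivial square classes $a$ generated by the $a_i$, consider the quadric $a_1x^2+uy^2-a_1uz^2=aw^2$. Let $F$ be the function field of the product of these quadrics over $F_0(u)$, and let $k_0=F(s_1,s_2,\dots)$ with infinitely many variables. Each quadric has discriminant $a$, which stays a nonsquare in regular extensions. So (F2) applies at each step, and $\gamma\ne0$ over $k_0$. Each $a$ is the square of a pure quaternion over $F$, which gives (1).

The fibre product of the quadrics over $\Spec F_0[u^{\pm1}]$ is smooth over $F_0$ and has a rational point above $u=1$. Hence each $F(s_1,\dots,s_n)$ embeds over $F_0$ in an iterated Laurent series field over $F_0$. In that field, any $u_i$ is, up to squares, a constant $c_i\in F_0^*$ times a monomial. A relation $\iota=\sum(a_i,u_i)$ would then give $\iota=\sum(a_i,c_i)$ over $F_0$, by \S\ref{sec:cdvf}. This proves (2).

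For (3) we use a generic maximal subfield, as in the ``killing the genus'' argument of \cite{CRR24}. Let $D$ and $D'$ be in the same genus over a finite extension of $k_0$. For large $n$, this extension has the form $F'(s_{n+1},s_{n+2},\dots)$ with both algebras defined over $F'$. Use some of the remaining variables as coordinates of a generic element of $D$. The maximal subfield it generates is purely transcendental over the function field of $\{(x,\lambda)\in D\times\mathbb A^1\mid Nrd(x-\lambda)=0\}$. This variety is birational to a vector bundle over the Severi--Brauer variety of $D$. By (F1), $[D']\in\langle[D]\rangle$, which gives (3).
\end{proof}

Put $k_j=k_0(\!(t_1)\!)\cdots(\!(t_j)\!)$ and $\alpha=\iota+\sum_{i=1}^3(a_i,t_i)\in{}_2Br(k_3)$.

\begin{lemma}\label{lem:eight}
The class $\alpha$ has index at most $8$, and $\alpha+\gamma\in gen^s(\alpha)$.
\end{lemma}
\begin{proof}
Both classes are split by $Mk_3$. Let $L/k_3$ be a splitting field of $\alpha$ of degree at most $8$. Write $L=l(\!(r_1)\!)(\!(r_2)\!)(\!(r_3)\!)$, and write $t_i$ as $c_i\prod_jr_j^{m_{ij}}$ times a principal unit, with $c_i\in l^*$. Then $[L:k_3]=[l:k_0]\,|\det(m_{ij})|$, and
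\[
0=\alpha_L=\iota+\sum_i(a_i,c_i)+\sum_j\Big(\prod_ia_i^{m_{ij}},\,r_j\Big).
\]
By \S\ref{sec:cdvf}, $\iota\in Dec(l)$ and each $\prod_ia_i^{m_{ij}}$ is a square in $l$. If $l$ contained no quadratic subextension of $Mk_0/k_0$, all the $m_{ij}$ would be even. The degree formula would force $l=k_0$, contrary to Lemma \ref{lem:base}(2). So $l$ contains such a subextension, and $L$ splits $\gamma$.

Since $\iota+\gamma\notin Dec(k_0)$, the same argument applies to $\alpha+\gamma$. The two classes thus have the same splitting fields of degree at most $8$, hence the same index and the same maximal subfields.
\end{proof}

Let $j$ be minimal such that some finite extension $k$ of $k_j$ carries a division algebra of exponent $2$ and degree at most $d$ with nontrivial genus. By Lemmas \ref{lem:base}(3) and \ref{lem:eight}, we have $1\le j\le3$. The field $k$ is complete, and its residue field is finite over $k_{j-1}$. This proves Theorem \ref{thm:sharp}(3). When $d=8$, the algebra has degree exactly $8$, by Theorem \ref{thm:products}. \qed

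\appendix
\section{Finitely generated fields of characteristic two}\label{app}

We prove Proposition \ref{prop:B}(3). Let $F$ be finitely generated of characteristic $2$, let $M=F(\sqrt a,\sqrt b)$ be a $2$-plane, and let $\gamma\in\cB(M/F)$. We show that $\gamma=0$ by using one subfield $F(\sqrt t)$, with $t$ of large degree. The method is a twisted form of Samuel's computation of class groups by logarithmic derivatives \cite{Sam}.

\emph{Coordinates.} Complete $a,b$ to a $2$-basis $a,b,s_1,\dots,s_r$ of $F$. This is a separating transcendence basis over $\mathbb F_2$. Put $l=\mathbb F_2(s_1,\dots,s_r)$. Then $M^2=F^2(a,b)$ is the function field of a smooth surface over $l^2$, and $F=M^2\otimes_{l^2}l$.

On the \'etale site of a localization of a smooth $\mathbb F_2$-scheme, there is an exact sequence
\[
0\to\cO^*/\cO^{*2}\xrightarrow{\ d\log\ }\Omega^1_{closed}\xrightarrow{\ C-1\ }\Omega^1\to0,
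\]
where $C$ is the Cartier operator \cite[III.4.14]{Mil}. Hence $\gamma\in{}_2Br(F)=H^1(F,\cO^*/\cO^{*2})$ is the class of the torsor $\mathcal T$ of closed forms $\eta$ with $C\eta-\eta=\omega$, for some $\omega\in\Omega^1_F$.

The class group of a normal variety over $l$ is finitely generated \cite{Kah}. Moreover, a smooth variety over any field of positive characteristic has a dense open subset that is finite \'etale over an affine space \cite{Ked}. We apply the latter to a small enough model of $M^2/l^2$ and extend scalars to $l$. This gives a model $X=\Spec R$ of $F/l$ with $\Pic X=0$ on which $\omega$ is regular, and elements $x,y\in M^2$ such that $R$ is finite \'etale over $l[x,y]$.

Let $\partial_x,\partial_y,\partial_1,\dots,\partial_r$ be the derivations dual to $dx,dy,ds_1,\dots,ds_r$. In these coordinates, $\mathcal T$ is defined by
\begin{equation}\label{eq:T}
\partial_\mu\eta_\nu=\partial_\nu\eta_\mu,\qquad\partial_\mu\eta_\mu+\eta_\mu^2=\omega_\mu^2\qquad(\mu,\nu\in\{x,y,1,\dots,r\}).
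\end{equation}
It suffices to solve (\ref{eq:T}) in $R$.

\emph{A solution modulo $dt$.} For $m\ge1$ put
\[
\psi=x+x^{4m},\quad\phi=y+y^{2m},\quad t=\psi^2x+\phi^4y,\quad\theta=\phi^4\partial_x+\psi^2\partial_y.
\]
Then $dt=\psi^2dx+\phi^4dy$ and $\theta t=0$. As $t\in M^2\setminus F^2$, the field $F(\sqrt t)$ splits $\gamma$.

Let $U\subseteq X$ be the complement of the finite set $\psi=\phi=0$. The cover $Y=U[\sqrt t]$ is regular, so $\gamma$ vanishes in $Br(Y)$. Squaring identifies $\cO_Y$ with the \'etale subsheaf $\cO^2[t]$ of $\cO=\cO_U$. Since $\Pic U=0$, the boundary map
\[
H^1(U,\cO^*/\cO^2[t]^*)\to Br(Y)
\]
is injective. It sends the image of $\mathcal T$ to $\gamma_Y=0$. Thus (\ref{eq:T}) has \'etale local solutions on $U$ that differ by logarithmic differentials of units of $\cO^2[t]$. Such differentials are multiples of $dt$. So the functions $h=\phi^4\eta_x+\psi^2\eta_y$ and $\eta_1,\dots,\eta_r$ glue to elements of $\cO(U)=R$. The $\eta_i$ satisfy the equations (\ref{eq:T}) with $\mu,\nu\in\{1,\dots,r\}$, and
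\begin{equation}\label{eq:h}
\theta h+h^2=\phi^8\omega_x^2+\psi^4\omega_y^2,\qquad\partial_ih=\theta\eta_i.
\end{equation}

\emph{The function $h$ lies in the ideal $(\psi^2,\phi^4)$.} This can be checked in the completion at each geometric point of $\psi=\phi=0$. There $\psi$ and $\phi$ are local coordinates, and $\theta=\phi^4\partial_\psi+\psi^2\partial_\phi$. Write $h=\sum c_{ij}\psi^i\phi^j$. The coefficients of
\[
1,\quad\phi^2,\quad\psi^2,\quad\phi^4,\quad\phi^5,\quad\psi^2\phi^2,\quad\phi^6,\quad\phi^7
\]
in $\theta h+h^2$ are, respectively,
\[
c_{00}^2,\quad c_{01}^2,\quad c_{01}+c_{10}^2,\quad c_{10}+c_{02}^2,\quad c_{11},\quad c_{03}+c_{11}^2,\quad c_{12}+c_{03}^2,\quad c_{13}.
\]
They all vanish by (\ref{eq:h}). Hence $c_{ij}=0$ for $i<2$ and $j<4$, as required.

\emph{Degree bounds.} The projective $l[x,y]$-module $R$ is free; fix a basis $(e_j)$. Let $\deg g$ be the largest degree of a coordinate of $g\in R$. Since $R$ is \'etale over $l[x,y]$, the $e_j^2$ also form a basis. Thus, with constants independent of $g$, $g'$ and $m$,
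\begin{gather*}
\deg g^2\ge2\deg g-O(1),\qquad\deg\partial_\mu g\le\deg g+O(1),\\
\deg gg'\le\deg g+\deg g'+O(1).
\end{gather*}
Now (\ref{eq:T}) gives $\deg\eta_i\le O(1)$, and (\ref{eq:h}) gives $\deg h\le8m+O(1)$. The polynomials $\phi^4\in l[y]$ and $\psi^2\in l[x]$ are monic of degree $8m$. Dividing the coordinates of $h$ by them, we get $h=A\phi^4+B\psi^2$ with $A,B\in R$ of degree at most $O(1)$. Substitution in (\ref{eq:h}) yields
\begin{gather*}
\phi^8(\partial_xA+A^2+\omega_x^2)+\phi^4\psi^2(\partial_yA+\partial_xB)+\psi^4(\partial_yB+B^2+\omega_y^2)=0,\\
\phi^4(\partial_iA+\partial_x\eta_i)+\psi^2(\partial_iB+\partial_y\eta_i)=0.
\end{gather*}
For large $m$, every expression in parentheses has degree less than $8m$. In each equation the first of them is divisible by $\psi^2$, hence is zero. Cancelling $\psi^2$ and repeating, we find that all of them vanish. Thus $A\,dx+B\,dy+\sum\eta_i\,ds_i$ solves (\ref{eq:T}), and $\gamma=0$. \qed

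\end{document}
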